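\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{algo}{Algorithm}
\numberwithin{equation}{section}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\iprod}[1]{\langle #1\rangle}

\title{An elementary proof of sub-Gaussian mean estimation\\ in polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hopkins proved that the mean of any random vector with finite covariance can be
estimated in polynomial time with confidence intervals of sub-Gaussian size.
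We give a short, self-contained proof of this theorem, with explicit constants.

The main step is to choose a subset of the data which maximizes a determinant.
This replaces the empirical process theory, rounding and convex duality of
earlier proofs by Markov's inequality and a union bound. The estimator is a
deterministic filter which needs no information about the covariance.
\end{abstract}

\section{Introduction}

This paper concerns the following question: \emph{how much machinery is needed
to estimate the mean of a heavy-tailed random vector, at the optimal rate, in
polynomial time?} We show that linear algebra and Markov's inequality are enough.

Let $X_1,\dots,X_n$ be independent copies of a random vector $X\in\R^d$ with
mean $\mu$ and covariance $\Sigma$. Write $\|\cdot\|$ for the Euclidean norm of
a vector and the operator norm of a matrix. If $X$ is Gaussian, then with
probability $1-\delta$ the error of the empirical mean is at most a constant times
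\begin{equation}\label{eq:rate}
  \sqrt{\frac{\Tr\Sigma}{n}}+\sqrt{\frac{\|\Sigma\|\log(1/\delta)}{n}}\,.
\end{equation}
If we know only that $\Sigma$ is finite, its error at this confidence level can
be of order $\sqrt{\Tr\Sigma/(\delta n)}$ \cite{Cat12}. Lugosi and Mendelson
\cite{LM19} found an estimator which attains \eqref{eq:rate} for every $X$ with
finite covariance, but gave no efficient way to compute it. Hopkins
\cite[Theorem 1.2]{Hop20} then attained the same rate in polynomial time. His is
the theorem we reprove.

\begin{theorem}[Main theorem]\label{thm:main}
Let $C_0=5$, $C_1=576$ and $C_2=11$. There is a deterministic algorithm which
takes $n$ vectors in $\R^d$ and a number $\delta\in(2^{-n/C_2},1)$, runs in time
$O(nd)+(d\log(1/\delta))^{C_0}$, and returns $\hat\mu\in\R^d$ with the following
guarantee. If the vectors are independent copies of any random vector with mean
$\mu$ and finite covariance $\Sigma$, then
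\[
  \Pr\left\{\|\hat\mu-\mu\|>C_1\left(\sqrt{\frac{\Tr\Sigma}{n}}
  +\sqrt{\frac{\|\Sigma\|\log(1/\delta)}{n}}\right)\right\}\le\delta\,.
\]
\end{theorem}

\paragraph{On constants and running times.}
The constants are chosen for easy checking, and $\log$ is the natural logarithm.
Since the input consists of real numbers, time counts arithmetic operations
($+,-,\times,\div$) and comparisons. On rational input the bit complexity is
also polynomial; see the end of Section~\ref{sec:alg}.

\paragraph{Organization.}
The rest of the introduction reviews earlier proofs and outlines ours.
Section~\ref{sec:central} proves the one probabilistic lemma,
Section~\ref{sec:prelim} records two facts about matrices, and
Section~\ref{sec:alg} gives the algorithm and proves Theorem~\ref{thm:main}.
These three sections rely on none of the works we cite.

\subsection{The median of means paradigm}

Following \cite{NY83,JVV86,AMS99}, split the sample into
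$k\approx\log(1/\delta)$ equal buckets, with averages $Z_1,\dots,Z_k$. These have
mean $\mu$ and covariance $\Gamma\approx(k/n)\Sigma$. To attain \eqref{eq:rate}
one must locate $\mu$, with failure probability $2^{-\Omega(k)}$, to within
\[
  r\approx\sqrt{\Tr\Gamma/k+\|\Gamma\|}\,.
\]
The key lemma of \cite{LM19} says that in every direction simultaneously, most of
the $Z_i$ project to within $r$ of $\mu$. Its proof uses symmetrization, the
Ledoux--Talagrand contraction principle and the bounded differences inequality.
Hopkins extends that proof to a semidefinite relaxation by means of Nesterov's
$\pi/2$ theorem. He then finds the estimate with a degree-$8$ sum of squares
program and a search over $r$. Cherapanamjeri, Flammarion and Bartlett
\cite{CFB19} keep the relaxation and replace sum of squares by a descent method.
Faster descent methods appear in \cite{DL22,LLVZ20}.

\subsection{Filters, barriers and determinants}

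The simplest earlier proofs we know of are those of Hopkins, Li and Zhang
\cite{HLZ20} and Diakonikolas, Kane and Pensia \cite{DKP20}, and we follow their
two-step plan. First, most of the $Z_i$ together have second moment $O(r^2)$
about $\mu$ in every direction. Second, under this condition the \emph{filter} of
robust statistics \cite{DKK16,DKK17,SCV18} locates $\mu$. Up to constants, the
statements of our two lemmas are therefore known. Our contribution lies in their
proofs, above all the first.

In \cite{HLZ20,DKP20} the first step has three layers: the Lugosi--Mendelson
lemma, a Gaussian rounding argument from \cite{DL22} which passes from directions
to positive semidefinite matrices, and a minimax argument which produces weights
on the points. Oliveira, Rico and Thompson \cite{ORT26} recently proved a more
general result which avoids the rounding and the buckets, using concentration of
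counting and truncated empirical processes. Our proof needs none of the three
layers and no empirical process.

Closest in method is a lemma of Charikar, Steinhardt and Valiant \cite{CSV17}.
They build a large subset with small second moment one point at a time, using the
moving barrier of Batson, Spielman and Srivastava \cite{BSS12} (see also
\cite{SV13}). Their bound has $d\|\Gamma\|$ where Theorem~\ref{thm:main} requires
$\Tr\Gamma$. We take from these works the idea of testing a point against the
inverse of a barrier matrix. Our barrier stays fixed, and the subset comes from
an exchange argument of the kind used for $D$-optimal designs \cite{Fed72}. The
union bound which follows is in the style of sample compression \cite{LW86}.

In the second step, we borrow the idea of returning the best iterate from
\cite{HLZ20}, and that of scoring points with a matrix in place of an eigenvector
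from \cite{DHL19,DKPP22}. We work with differences of pairs of points and with
additive charges, much as in the vertex cover algorithm of Bar-Yehuda and Even
\cite{BE81}. The analysis then becomes a count, with no weighted means, regret
bound or preliminary pruning.

\subsection{Proof Overview}

Put $Y_i=Z_i-\mu$ and $\lambda=kr^2$. We want a large set $G\subseteq[k]$ for which
$A_G=\lambda I-\sum_{i\in G}Y_iY_i^\top$ is positive definite. Among all sets
with $A_G\succ0$, take one maximizing $2^{|G|}\det A_G$. Since removing a point
does not help, $\lambda A_G^{-1}$ exceeds the identity by a matrix of trace at
most $k$. It follows that adding a fresh sample would very likely help. Yet adding
any of the points outside $G$ does not. For a fixed $G$ those points are fresh
samples, so a union bound over $G$ shows that there are few of them.

The algorithm knows neither $\mu$ nor $G$. It repeatedly charges each point in
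proportion to its share of the variance in the worst directions, and deletes a
point once it has paid one unit. By the time half the points are gone, the few
points outside $G$ have paid only a small part of the total. So in some round
they had only a small share of the variance, and in that round the variance was
$O(r^2)$. A large set with such a small variance has its mean near $\mu$, because
it overlaps $G$.

\section{Spectral Centrality}\label{sec:central}

In this section we establish the only property of the data that the algorithm
uses. The name follows \cite{HLZ20}.

\begin{definition}[Spectral centrality]\label{def:central}
A point $\mu\in\R^d$ is \emph{spectrally $r$-central} for $Z_1,\dots,Z_k\in\R^d$
if there is a set $G\subseteq[k]$ with
\[
  |G|\ge 0.9k\qquad\text{and}\qquad
  \sum_{i\in G}(Z_i-\mu)(Z_i-\mu)^\top\preceq kr^2 I\,.
\]
\end{definition}

\begin{lemma}\label{lem:central}
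Let $Z_1,\dots,Z_k$ be independent random vectors, each with mean $\mu$ and
covariance $\Gamma$, and let $r=\sqrt{128(\Tr\Gamma/k+\|\Gamma\|)}$. Then $\mu$ is
spectrally $r$-central with probability at least $1-2^{-k/10}$.
\end{lemma}

The proof uses the rank-one update formula for determinants.

\begin{fact}\label{fact:det}
If $A\succ0$ and $\ell=y^\top A^{-1}y$, then
$\det(A\pm yy^\top)=(1\pm\ell)\det A$. If also $\ell<1$, then $A-yy^\top\succ0$.
\end{fact}

\begin{proof}
With $z=A^{-1/2}y$ we have $A\pm yy^\top=A^{1/2}(I\pm zz^\top)A^{1/2}$. The middle
factor has eigenvalues $1\pm\ell,1,\dots,1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:central}]
If $\Gamma=0$ then all $Z_i$ equal $\mu$ almost surely, so assume $\Gamma\ne0$. Put
\[
  Y_i=Z_i-\mu,\qquad \lambda=kr^2=128(\Tr\Gamma+k\|\Gamma\|),\qquad
  A_G=\lambda I-\sum_{i\in G}Y_iY_i^\top .
\]
Call $G\subseteq[k]$ \emph{saturated} if $A_G\succ0$ and the numbers
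$\ell_i=Y_i^\top A_G^{-1}Y_i$ satisfy
\[
  \text{(a)}\ \ \ell_i\le1\ \text{ for all } i\in G,\qquad\qquad
  \text{(b)}\ \ \ell_j\ge\tfrac12\ \text{ for all } j\notin G .
\]
It suffices to find a saturated set of size at least $0.9k$.

\emph{A saturated set always exists.}
Let $G$ maximize $2^{|G|}\det A_G$ among the sets with $A_G\succ0$; the empty set
is one of these. We apply Fact~\ref{fact:det}. Removing $i\in G$ keeps $A_G$
positive definite and multiplies the objective by $(1+\ell_i)/2$, so (a) holds.
If some $j\notin G$ had $\ell_j<1/2$, adding it would keep $A_G$ positive definite
and multiply the objective by $2(1-\ell_j)>1$. So (b) holds.

\emph{A fixed small set is rarely saturated.}
Now let $G$ be a fixed, nonrandom set. Condition on any values of
$(Y_i)_{i\in G}$ for which $A_G\succ0$ and (a) holds; these two properties depend
on no other vectors. Let $K=\lambda A_G^{-1}-I$. Then $K\succeq0$ because
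$0\prec A_G\preceq\lambda I$, and by (a),
\[
  \Tr K=\Tr\bigl(A_G^{-1}(\lambda I-A_G)\bigr)=\sum_{i\in G}\ell_i\le k .
\]
Hence for every $j\notin G$,
\[
  \E\bigl[\ell_j\bigm|(Y_i)_{i\in G}\bigr]=\Tr(\Gamma A_G^{-1})
  =\frac{\Tr\Gamma+\Tr(\Gamma K)}{\lambda}
  \le\frac{\Tr\Gamma+k\|\Gamma\|}{\lambda}=\frac1{128}\,.
\]
By Markov's inequality, $\ell_j\ge1/2$ has conditional probability at most $1/64$.
The numbers $\ell_j$ for $j\notin G$ are conditionally independent, so
\[
  \Pr\{G\text{ is saturated}\}\le 64^{-(k-|G|)} .
\]

\emph{Union bound.}
The probability that some set of size less than $0.9k$ is saturated is at most
\[
  \sum_{t>k/10}\binom kt 64^{-t}
  \le 8^{-k/10}\sum_{t=0}^k\binom kt 8^{-t}
  =8^{-k/10}\Bigl(\frac98\Bigr)^{k}\le2^{-k/10},
\]
since $(9/8)^{10}<4$. Outside this event, the saturated set found above has size
at least $0.9k$.
\end{proof}

\section{Matrix Preliminaries}\label{sec:prelim}

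Fix $Z_1,\dots,Z_k\in\R^d$. For a nonempty set $S\subseteq[k]$ define
\[
  m_S=\frac1{|S|}\sum_{i\in S}Z_i,\qquad
  V_S=\sum_{i\in S}\sum_{j\in S}(Z_i-Z_j)(Z_i-Z_j)^\top .
\]
The matrix $V_S$ measures the spread of $S$ without reference to a center.

\begin{fact}\label{fact:pairs}
For every $x\in\R^d$ we have $V_S\preceq2|S|\sum_{i\in S}(Z_i-x)(Z_i-x)^\top$,
with equality if $x=m_S$.
\end{fact}

\begin{proof}
Write $Z_i-Z_j=(Z_i-x)-(Z_j-x)$ and expand. The right side minus the left side is
$2|S|^2(m_S-x)(m_S-x)^\top$.
\end{proof}

The next fact lets us avoid computing eigenvectors. Let $q=\lceil\log_2(2d)\rceil$.

\begin{fact}\label{fact:power}
Let $V\succeq0$ be a nonzero $d\times d$ matrix and let $Q=V^q/\Tr(V^q)$. Then
$Q\succeq0$, $\Tr Q=1$ and $\Tr(QV)\ge\|V\|/2$.
\end{fact}

\begin{proof}
Only the last claim needs proof. Scale so that $\|V\|=1$. We must show that the
sum of $t^q(t-\frac12)$ over the eigenvalues $t$ of $V$ is nonnegative. The top
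eigenvalue contributes $\frac12$, and each of the other $d-1$ contributes at least
$-2^{-q-1}\ge-\frac1{4d}$.
\end{proof}

\section{Main Algorithm and Analysis}\label{sec:alg}

The main lemma of this section is deterministic.

\begin{lemma}\label{lem:filter}
There is an algorithm \textsc{pair-filter} which, given only
$Z_1,\dots,Z_k\in\R^d$, runs in time $O(k^3d^2+kd^3\log(2d))$ and returns a point
$\hat\mu$ such that $\|\hat\mu-\mu\|\le9r$ whenever $\mu$ is spectrally
$r$-central.
\end{lemma}

We first deduce the theorem from Lemmas~\ref{lem:central} and~\ref{lem:filter}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\delta>1/2$, return the empirical mean. Its expected squared error is
$\Tr\Sigma/n$, so its error exceeds $\sqrt{2\Tr\Sigma/n}$ with probability at most
$1/2$.

If $\delta\le1/2$, let $k=\lceil10\log_2(1/\delta)\rceil$. Then
$k\le11\log_2(1/\delta)$, so $k\le n$ and $k\le16\log(1/\delta)$. Form $k$ disjoint
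buckets of $\lfloor n/k\rfloor\ge n/(2k)$ samples each, and run
\textsc{pair-filter} on their averages $Z_1,\dots,Z_k$. These are independent,
with mean $\mu$ and covariance $\Gamma\preceq(2k/n)\Sigma$. By the two lemmas,
with probability at least $1-2^{-k/10}\ge1-\delta$,
\[
  \|\hat\mu-\mu\|\le9\sqrt{\frac{256(\Tr\Sigma+k\|\Sigma\|)}{n}}
  \le144\sqrt{\frac{\Tr\Sigma}{n}}+576\sqrt{\frac{\|\Sigma\|\log(1/\delta)}{n}}\,.
\]
Averaging takes time $O(nd)$. With $D=d\log(1/\delta)$, the filter takes time
$O(D^4)$, which is at most $D^5+O(1)$.
\end{proof}

It remains to describe the algorithm and prove Lemma~\ref{lem:filter}.

\begin{algo}[\textsc{pair-filter}]
\textbf{Given:} $Z_1,\dots,Z_k\in\R^d$.
\begin{enumerate}
\item Start with $S=[k]$ and charges $c_1=\dots=c_k=0$.
\item While $|S|\ge k/2$, perform the following round.
  \begin{enumerate}
  \item If $V_S=0$, output $m_S$ and halt.
  \item Compute $Q=V_S^q/\Tr(V_S^q)$ and
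  \[
    \tau_i=\sum_{j\in S}(Z_i-Z_j)^\top Q\,(Z_i-Z_j)\quad(i\in S),\qquad
    T=\sum_{i\in S}\tau_i .
  \]
  Record the pair $(S,T)$.
  \item For each $i\in S$, add $\tau_i/\max_{j\in S}\tau_j$ to $c_i$. Then delete
  from $S$ every $i$ with $c_i\ge1$.
  \end{enumerate}
\item Output $m_S$ for the recorded pair with the smallest $T$ (the earliest, if
there is a tie).
\end{enumerate}
\end{algo}

\begin{proof}[Proof of Lemma~\ref{lem:filter}]
By Fact~\ref{fact:power}, in step 2(b) all $\tau_i$ are nonnegative and
\begin{equation}\label{eq:T}
  T=\Tr(QV_S)\ge\|V_S\|/2>0 .
\end{equation}
So step 2(c) is well defined, and it deletes an index with the largest $\tau_i$.
There are thus at most $k$ rounds, each taking time $O(k^2d^2+qd^3)$.

Let $G$ be as in Definition~\ref{def:central}. By Fact~\ref{fact:pairs} with
$x=\mu$, we have $\|V_G\|\le2k^2r^2$. Let $S^*$ be the set whose mean is output,
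so that $\hat\mu=m_{S^*}$ and $|S^*|\ge k/2$.

\emph{The set $S^*$ has small spread.}
We claim that $\|V_{S^*}\|\le20k^2r^2$. This is clear if the algorithm halts in
step 2(a). Otherwise it deletes more than $k/2$ indices, so the final charges sum
to more than $k/2$. No charge exceeds $2$, since it grows by at most $1$ per round
and stops growing once it reaches $1$. The at most $k/10$ indices outside $G$
therefore pay at most $k/5$, which is less than $2/5$ of the total. Hence in some
round they pay at most $2/5$ of that round's charges; that is,
\[
  \sum_{i\in S\setminus G}\tau_i\le\tfrac25T .
\]
View $T$ in this round as a sum of nonnegative terms indexed by $(i,j)\in S\times S$.
Each pair lies in $G\times G$, or has $i\notin G$, or has $j\notin G$. Thus
\[
  T\le\Tr(QV_G)+2\sum_{i\in S\setminus G}\tau_i\le2k^2r^2+\tfrac45T ,
\]
and so $T\le10k^2r^2$. The value recorded with $S^*$ is no larger, and
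\eqref{eq:T} gives the claim.

\emph{Its mean is close to $\mu$.}
By the equality case of Fact~\ref{fact:pairs},
\[
  \sum_{i\in S^*}(Z_i-\hat\mu)(Z_i-\hat\mu)^\top=\frac{V_{S^*}}{2|S^*|}
  \preceq20kr^2I .
\]
The set $H=S^*\cap G$ has at least $0.4k$ elements. For any unit vector $u$, the
triangle inequality in $\R^H$ gives
\[
  \sqrt{|H|}\;|\iprod{\hat\mu-\mu,u}|
  \le\Bigl(\sum_{i\in H}\iprod{Z_i-\mu,u}^2\Bigr)^{1/2}
    +\Bigl(\sum_{i\in H}\iprod{Z_i-\hat\mu,u}^2\Bigr)^{1/2}
  \le(1+\sqrt{20})\sqrt k\,r .
\]
Therefore $\|\hat\mu-\mu\|\le(1+\sqrt{20})\,r/\sqrt{0.4}\le9r$.
\end{proof}

\paragraph{On rational inputs.}
Each round computes $V_S$, $Q$ and the $\tau_i$ afresh from $(Z_i)_{i\in S}$, so
their bit lengths are polynomial in the length of the input. Each charge is a sum
of at most $k$ ratios of such numbers. The algorithm can therefore be run exactly
in polynomially many bit operations.

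\section{Conclusion}

We have proved Hopkins's theorem from an exchange argument for a determinant and
a count of charges. Heavy tails enter the analysis of the bucket averages through
one application of Markov's inequality, and the supremum over all directions is
replaced by a union bound over subsets of the buckets. We have favored a short
analysis over speed; the algorithms of \cite{DL22,LLVZ20,HLZ20} have better
running times.

\end{document}
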